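\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\gL}{\Lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

\title[Probabilistic nilpotency: a sharp dichotomy]{Probabilistic nilpotency of semisimple Hopf algebras: a sharp dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Westreich proved that semisimple quasitriangular Hopf algebras are probabilistically nilpotent. We prove this for every semisimple Hopf algebra $H$ in characteristic $0$, with sharp bounds on the rate. Either $H$ is nilpotent and the iterated commutators $\gamma_m$ of its integral are eventually $1$, or $3/2^{m+1}\le\|1-\gamma_m\|\le(1-1/b^2)^m$ for all $m\ge1$, where $b$ is the largest character degree. In particular, the commutator criterion for nilpotency needs no assumption on the character ring, and the second eigenvalue of the commutator matrix is $0$ or at least $1/2$. The main tool is a version of Wielandt's zipper lemma for fusion rings. We also show that $\gamma_3=1$ puts no bound on the index of nilpotency.
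\end{abstract}
\maketitle

\section*{Introduction}
Cohen and Westreich \cite{CW} study the nilpotency of a semisimple Hopf algebra $H$ through the iterated commutators of its idempotent integral $\gL$. These are the central elements
$$\gamma_0=\gL,\qquad \gamma_m=\{\gamma_{m-1},\gL\},\qquad\text{where }\{h,h'\}=\sum h_1h'_1Sh_2Sh'_2.$$
For a group algebra, $\gamma_m$ is the distribution of the commutator of $m+1$ random elements. The operator $T(z)=\{z,\gL\}$ on the center of $H$ is represented by a rational matrix $A$, the {\it commutator matrix}, which for groups goes back to Amit and Vishne \cite{AV}.

The main theorems of \cite{CW} on these elements carry commutativity assumptions. If $H$ is quasitriangular, then $H$ is {\it probabilistically nilpotent}, that is, $\Prob(\gamma_m=1)\to1$, and the eigenvalues of $A$ other than $1$ have modulus less than $1$ \cite[Th.~3.9, 3.10]{CW}. If $\chi s(\chi)$ is central in the character algebra for every irreducible character $\chi$, then $H$ is nilpotent exactly when some $\gamma_m$ equals $1$, and the least such $m$ is the index of nilpotency \cite[Th.~2.6]{CW}. Wang and Li \cite{WL} have recently extended the elements $\gamma_m$ to unimodular Hopf algebras and expanded them in terms of fusion rules. They quote the nilpotency criterion with its original assumption.

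We remove both assumptions from the convergence theorem and the nilpotency criterion, and we bound the rate of convergence sharply from both sides. Convergence is easy once $T$ is read as a Markov chain on characters, in place of the conjugacy classes used in \cite{CW}. The work lies in showing that fast convergence forces nilpotency. The argument of \cite{CW}, like that of Gelaki and Nikshych for commutative based rings \cite[Th.~4.16]{GN}, uses an ascending series of based subrings, which is not available in general. We replace it by a subnormality argument modeled on Wielandt's zipper lemma for finite groups \cite{Wi}.

All Hopf algebras below are semisimple, over an algebraically closed field $k$ of characteristic $0$. We write $d=\dim H$, and $b$ for the largest degree of an irreducible character. The antipode of $H^*$ is $s$, the character algebra is $R(H)$, and the regular character is $\lambda$. The results are arranged as follows.

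\bigskip
In \S1 we work with the basis $B$ of an arbitrary fusion ring. Subsets of $B$ that span based subrings are called closed. We prove:

\medskip\noindent{\bf Theorem \ref{trap}}: If $B$ is not nilpotent, there are closed subsets $M\subsetneq L$ such that, for every $x\in L\setminus M$, some constituent of $xx^*$ lies in $L\setminus M$.

\bigskip
In \S2 we introduce the Markov chain. For any $H$ we put
$$\Prob(\gamma_m=1)=\tfrac1d\langle\lambda,\gamma_m\rangle.$$
This agrees with the definition in \cite{CW} whenever that one applies, and it is the probability that the chain has reached the trivial character after $m$ steps. We obtain:

\medskip\noindent{\bf Theorem \ref{criterion}}: $H$ is nilpotent if and only if $\gamma_m=1$ for some $m$, if and only if the characteristic polynomial of $A$ has the form $t^{n-1}(t-1)$.

\bigskip
In \S3 we prove the main result. The element $1-\gamma_m$ acts on each simple module by a non-negative rational number; let $\|1-\gamma_m\|$ be the largest of these. Let $\rho(H)$ be the largest modulus of a complex eigenvalue of $A$ other than $1$, with $\rho(k)=0$.

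\medskip\noindent{\bf Theorem \ref{main}}: Every semisimple Hopf algebra $H$ is probabilistically nilpotent, and $(1-\Prob(\gamma_m=1))^{1/m}\to\rho(H)$. If $H$ is nilpotent then $\rho(H)=0$. Otherwise, for all $m\ge1$,
$$\frac3{2^{m+1}}\le\|1-\gamma_m\|\le\Big(1-\frac1{b^2}\Big)^m\qquad\text{and}\qquad\frac12\le\rho(H)\le1-\frac1{b^2}.$$

\medskip
The statement about $\rho$ holds for all fusion categories (Theorem \ref{fusion}). Under the centrality assumption, and so in the quasitriangular case, we also show that $\Prob(\gamma_m=1)>1-2^{-m}$ for a single $m\ge1$ forces nilpotency (Theorem \ref{central}).

\bigskip
In \S4 we test these bounds. The lower bounds are attained by $kS_3$ for every $m$, and the upper bound on $\rho$ is asymptotically sharp as $b\to\infty$. The centrality assumption cannot be dropped from Theorem \ref{central} for any $m\ge2$. Nor can it be dropped from the formula of \cite{CW} for the index:

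\medskip\noindent{\bf Theorem \ref{index}}: There are semisimple Hopf algebras with $\gamma_3=1$ and arbitrarily large index of nilpotency.

\section{Subnormal series in fusion rings}
In this section $B$ is the basis of a fusion ring (a unital based ring of finite rank), with unit $\gep$ and duality $x\mapsto x^*$. The product is $x\cdot y=\sum_wN_{xy}^w\,w$, where the $N_{xy}^w$ are non-negative integers satisfying
$$N_{xy}^w=N_{wy^*}^x=N_{x^*w}^y.$$
The example to keep in mind is $B=\Irr(H)$ with $x^*=s(x)$.

For $U,V\subseteq B$ let $UV$ be the {\it set} of constituents of the products $u\cdot v$ with $u\in U$, $v\in V$. We omit braces around singletons. This product is associative, $(UV)^*=V^*U^*$, and
\begin{equation}\label{frob}
w\in xy\iff x\in wy^*\iff y\in x^*w.
\end{equation}
Since $\gep\in xx^*$ and $\gep\in x^*x$, inserting one of these factors in a product can only enlarge it.

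A non-empty set $K\subseteq B$ is {\bf closed} if $KK\subseteq K=K^*$. The closed subset generated by $U$ is $\langle U\rangle$. For closed $L$ put
$$L_{ad}=\Big\langle\bigcup_{x\in L}xx^*\Big\rangle,\qquad L^{(0)}=L,\qquad L^{(i+1)}=(L^{(i)})_{ad}.$$
Following \cite{GN}, $L$ is {\bf nilpotent} if $L^{(c)}=\{\gep\}$ for some $c$. By \cite[Lemma 1.3]{CW}, $H$ is nilpotent of index at most $c$ exactly when $\Irr(H)^{(c)}=\{\gep\}$.

\begin{definition}
The {\bf normalizer} of a closed subset $K$ is
$$\cN(K)=\{x\in B\mid xKx^*\subseteq K,\ x^*Kx\subseteq K\}.$$
We call $K$ {\bf normal} in a closed subset $L$, and write $K\nor L$, if $K\subseteq L\subseteq\cN(K)$. We call $K$ {\bf subnormal} in $L$ if there is a chain $K=K_0\nor K_1\nor\cdots\nor K_r=L$.
\end{definition}

In the theory of hypergroups, normal subsets in this sense are called strongly normal, and nilpotent ones residually thin \cite{FZ}.

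The set $\cN(K)$ is closed, and $xx^*\cup x^*x\subseteq K$ for $x\in\cN(K)$. An intersection of normal subsets of $L$ is normal in $L$. So each closed $K\subseteq L$ lies in a smallest normal subset $K^L$ of $L$. If $K\ne L$ is subnormal in $L$ then $K^L\neq L$. Finally, if $K$ is subnormal in $L$, then it is subnormal in every closed $J$ with $K\subseteq J\subseteq L$, as one sees by intersecting the chain with $J$.

The first two parts of the next lemma are known (see \cite{GN,FZ}). We include the short proofs.

\begin{lemma}\label{basic}
Let $L$ be closed.

\smallskip\noindent{\rm(i)} $L_{ad}$ is the smallest normal subset of $L$. Hence $L$ is nilpotent if and only if $\{\gep\}$ is subnormal in $L$.

\smallskip\noindent{\rm(ii)} If $D\nor L$, the sets $xD$, $x\in L$, partition $L$ and form a group $\Gamma$ with identity $D$. The map $\deg:L\to\Gamma$, $x\mapsto xD$, satisfies $\deg w=\deg x\deg y$ for $w\in xy$.

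\smallskip\noindent{\rm(iii)} If $x\in B$ and $xx^*\subseteq L$, then $x^*Lx$ is closed and $x(x^*Lx)x^*=L$. If also $L\ne B$, then $x^*Lx\ne B$.
\end{lemma}
\begin{proof}
(i) Every normal subset of $L$ contains $L_{ad}$. Let $x,y\in L$ and $w\in xy$. Then $y^*\in w^*x$ by \eqref{frob}, so $wy^*\subseteq ww^*x\subseteq L_{ad}x$. Thus $x(yy^*)\subseteq L_{ad}x$. Since $L_{ad}$ is a union of products of sets $yy^*$, we get $xL_{ad}\subseteq L_{ad}x$, and so $xL_{ad}x^*\subseteq L_{ad}$. Hence $L_{ad}\nor L$. For the last claim, note that a chain $\{\gep\}=K_0\nor\cdots\nor K_r=L$ gives $L^{(i)}\subseteq K_{r-i}$.

(ii) The sets $xD$ partition $L$ by \eqref{frob}. We have $Dy\subseteq yy^*Dy\subseteq yD$. If $w\in xy$ then $xy\subseteq wy^*y\subseteq wD$. Therefore $(xD)(yD)=wD$. The inverse of $xD$ is $x^*D$.

(iii) The first two claims follow from $xx^*L=L=Lxx^*$. If $x^*Lx=B$, then $L=xBx^*\supseteq x(x^*Bx)x^*\supseteq B$.
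\end{proof}

\begin{lemma}\label{closure}
If $K\subseteq D$ are closed, then $\cN(K)\cap\cN(D)\subseteq\cN(K^D)$.
\end{lemma}
\begin{proof}
Put $J=K^D$ and let $t\in\cN(K)\cap\cN(D)$. Since $tt^*\subseteq K\subseteq J$, the set $J'=t^*Jt$ is closed. Moreover,
$$K\subseteq t^*(tKt^*)t\subseteq J'\subseteq D.$$
Given $y\in D$, choose $u\in tyt^*\subseteq D$. By \eqref{frob}, $y\in t^*ut$, hence
$$yJ'y^*\subseteq t^*u\,(tt^*Jtt^*)\,u^*t=t^*(uJu^*)t\subseteq J'.$$
So $J'\nor D$, and therefore $J\subseteq J'$. This gives $tJt^*\subseteq tJ't^*=J$. The same argument applies to $t^*$.
\end{proof}

For groups, the zipper lemma depends on the subnormality of the join of a subgroup and one of its conjugates. In a fusion ring conjugation is not an automorphism, and $xKx^*$ need not be closed. The following proposition gets around this by conjugating into a quotient group.

\begin{proposition}\label{join}
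Let $K$ be closed, $x\in B$ and $W=\langle K\cup xKx^*\rangle$. Assume $K\nor W$, and let $L\supseteq W$ be closed. Then $x^*Lx$ is a closed subset containing $K$. If $K$ is subnormal both in $L$ and in $x^*Lx$, then $W$ is subnormal in $L$.
\end{proposition}
\begin{proof}
Put $L'=x^*Lx$. It is closed because $xx^*\subseteq xKx^*\subseteq L$, and $K\subseteq x^*(xKx^*)x\subseteq L'$.

We prove the last claim by induction on the cardinality of $L$, and may assume $W\ne L$. Let $D=K^L$ and let $\deg:L\to\Gamma$ be as in Lemma \ref{basic}(ii). For $U\subseteq L'$ we have $xUx^*\subseteq L$, so we can define
$$\theta(U)=\deg(xUx^*)\subseteq\Gamma.$$
Clearly $\theta(U^*)=\theta(U)^{-1}$. We claim that
\begin{equation}\label{theta}
\theta(UV)=\theta(U)\theta(V)\qquad(U,V\subseteq L').
\end{equation}
One inclusion follows from $xUVx^*\subseteq(xUx^*)(xVx^*)$. For the other, let $u\in xUx^*$, say $u\in wx^*$ with $w\in xU$. Then $x\in u^*w$. Also $uu^*\subseteq D$, since $u\in L$. Hence $ux\subseteq uu^*w\subseteq DxU$, and so
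$$u\,(xVx^*)\subseteq D\,(xUVx^*).$$
Taking degrees proves \eqref{theta}.

It follows that $\theta$ takes closed subsets of $L'$ to subgroups of $\Gamma$. If $J\nor J'\subseteq L'$ and $y\in J'$, then
$$\theta(y)\theta(J)\theta(y)^{-1}=\theta(yJy^*)\subseteq\theta(J),$$
so $\theta(J)$ is normal in $\theta(J')$. As $K$ is subnormal in $L'$, the group $\theta(K)$ is subnormal in $\theta(L')=\Gamma$. Since $K\subseteq D$, we have $\deg W=\theta(K)$. Taking preimages, we see that
$$L_1=\deg^{-1}(\deg W)=WD$$
is closed and subnormal in $L$.

Suppose that $L_1=L$. By Lemma \ref{closure}, $W\subseteq\cN(K^D)$, and also $D\subseteq\cN(K^D)$. So $K^D\nor L$, which forces $K^D=D$. Since $K$ is subnormal in $D$, this means $K=D$. Then $L=WK=W$, contrary to our assumption.

Thus $L_1\ne L$. Now $K$ is subnormal in $L_1$ and in $x^*L_1x$, which lie in $L$ and $L'$ respectively. By induction $W$ is subnormal in $L_1$, hence in $L$.
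\end{proof}

We can now follow the pattern of Wielandt's argument, as presented in \cite[Ch.~2]{Is}. By a maximal closed subset we mean a maximal proper one.

\begin{proposition}\label{zipper}
Assume that $B$ is not nilpotent but all its proper closed subsets are. Then $B$ has a unique maximal closed subset $M$, and $\cN(M)=M$.
\end{proposition}
\begin{proof}
By Lemma \ref{basic}(i), no proper closed subset is normal in $B$. In particular, each maximal closed subset is its own normalizer.

Call a proper closed subset {\it good} if it is subnormal in every proper closed subset containing it. By assumption $\{\gep\}$ is good. So it suffices to show that each good $K$ lies in only one maximal closed subset. We may assume this for all good subsets strictly containing $K$.

Fix a maximal closed subset $M\supseteq\cN(K)$, and let $M'$ be any maximal closed subset containing $K$. Choose a shortest chain
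$$K=K_0\nor K_1\nor\cdots\nor K_r=M'.$$
If $r\le1$, then $M'\subseteq\cN(K)\subseteq M$ and we are done. Otherwise $K$ is not normal in $K_2$, so $xKx^*\not\subseteq K$ for some $x\in K_2$. Put $W=\langle K\cup xKx^*\rangle$. Since $K_1\nor K_2$,
$$K\subsetneq W\subseteq K_1\subseteq\cN(K)\cap M'\subseteq M\cap M'.$$
In particular $K\nor W$. Let $L$ be a proper closed subset containing $W$. By Lemma \ref{basic}(iii), $x^*Lx$ is proper as well. As $K$ is good, it is subnormal in both, and Proposition \ref{join} shows that $W$ is subnormal in $L$. So $W$ is good. Since $K\subsetneq W\subseteq M\cap M'$, we conclude that $M=M'$.
\end{proof}

This yields the main result of the section.

\begin{theorem}\label{trap}
If $B$ is not nilpotent, there are closed subsets $M\subsetneq L$ such that $xx^*\not\subseteq M$ for every $x\in L\setminus M$.
\end{theorem}
\begin{proof}
Let $L$ be a minimal non-nilpotent closed subset. We may assume $L=B$. Let $M$ be as in Proposition \ref{zipper}; it contains every proper closed subset. Suppose $xx^*\subseteq M$. By Lemma \ref{basic}(iii), $x^*Mx$ is a proper closed subset, so $x^*Mx\subseteq M$. In particular $x^*x\subseteq M$, and the same reasoning gives $xMx^*\subseteq M$. Hence $x\in\cN(M)=M$.
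\end{proof}

\begin{coro}\label{engel}
The following are equivalent:

\smallskip\noindent{\rm(i)} $B$ is nilpotent.

\smallskip\noindent{\rm(ii)} $\langle x\rangle$ is nilpotent for every $x\in B$.

\smallskip\noindent{\rm(iii)} There is no infinite sequence $x_0,x_1,\dots$ in $B\setminus\{\gep\}$ with $x_{i+1}\in x_ix_i^*$ for all $i$.
\end{coro}
\begin{proof}
Clearly (i) implies (ii). If (ii) holds, a sequence as in (iii) would satisfy $\langle x_{i+1}\rangle\subseteq\langle x_i\rangle_{ad}\subsetneq\langle x_i\rangle$ for all $i$, which is impossible. If (i) fails, Theorem \ref{trap} provides such a sequence inside $L\setminus M$.
\end{proof}

\section{Iterated commutators and a Markov chain}
From now on $B=\Irr(H)$, and $n$ is the number of its elements. For $x\in B$ let $d_x$ be its degree and $E_x$ the corresponding central primitive idempotent. Thus $E_\gep=\gL$ and $\lambda=\sum_xd_xx$. For $U\subseteq B$ put $\dim U=\sum_{x\in U}d_x^2$, so that $\dim B=d$.

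Define
\begin{equation}\label{P}
P(x,y)=\frac{N_{xx^*}^y\,d_y}{d_x^2},\qquad P(x,U)=\sum_{y\in U}P(x,y).
\end{equation}
Taking degrees in $x\cdot x^*$ shows that $P$ is a stochastic matrix. The associated Markov chain $X_0,X_1,\dots$ moves from $x$ to a constituent of $x\cdot x^*$, chosen in proportion to multiplicity times degree. It resembles the chains of Fulman \cite{Fu}, in which one multiplies by a fixed character at each step.

We have $P(x,\gep)=1/d_x^2$, so $\gep$ is absorbing. Let $Q$ be the matrix obtained from $P$ by deleting the row and the column of $\gep$, and let
$$q_m(x)=1-P^m(x,\gep)$$
be the probability that $X_m\ne\gep$, given $X_0=x$. For $x\ne\gep$ this is the sum of row $x$ of $Q^m$. Note that
\begin{equation}\label{rec}
q_1(x)=1-\frac1{d_x^2},\qquad q_{m+1}(x)=\sum_yP(x,y)\,q_m(y).
\end{equation}

The next lemma is a rescaling of \cite[Prop.~2.1, 2.2]{CW}; see also \cite[Th.~5.1]{WL}.

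\begin{lemma}\label{matrix}
The matrix of $T$ in the basis $\{E_x\}$ is $P$. Hence $A$ is similar to $P$, and
$$1-\gamma_m=\sum_xq_m(x)E_x.$$
\end{lemma}
\begin{proof}
Recall that $S^2=\mathrm{id}$ and that $T$ preserves the center \cite[\S2]{CW}. For $h\in H$, the element $\sum\gL_1hS\gL_2$ is central and has the same character values as $h$. So it acts by the scalar $\langle x,h\rangle/d_x$ on the simple module with character $x$. Therefore
$$\langle x,\{z,\gL\}\rangle=\frac1{d_x}\sum\langle x,z_1\rangle\langle x,Sz_2\rangle=\frac1{d_x}\langle x\cdot x^*,z\rangle.$$
Taking $z=E_y$ gives $T(E_y)=\sum_xP(x,y)E_x$. Finally, $A$ is the matrix of $T$ in the basis $\{E_x/d_x^2\}$, and $\gamma_m=T^m(E_\gep)$.
\end{proof}

When $R(H)$ is commutative, \cite[\S3]{CW} expands central elements in the basis of normalized class sums, and reads $\Prob(\gamma_m=1)$ as the coefficient of the class sum $1$. That basis is dual to the primitive idempotents of $R(H)$, and the idempotent paired with $1$ is $\lambda/d$. So the following extends \cite[Def.~3.8]{CW} to all $H$.

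\begin{definition}
Put $\Prob(\gamma_m=1)=\frac1d\langle\lambda,\gamma_m\rangle$. We call $H$ {\bf probabilistically nilpotent} if this number tends to $1$ as $m\to\infty$.
\end{definition}

By Lemma \ref{matrix},
\begin{equation}\label{prob}
1-\Prob(\gamma_m=1)=\sum_x\frac{d_x^2}d\,q_m(x),\qquad\|1-\gamma_m\|=\max_xq_m(x).
\end{equation}
Thus $\Prob(\gamma_m=1)$ is always a probability, namely that of the event $X_m=\gep$ when $X_0$ has the Plancherel distribution $d_x^2/d$. No positivity property of class sums is used or claimed.

We obtain the criteria of \cite[Th.~2.6, 2.8]{CW} with no assumption on $R(H)$.

\begin{theorem}\label{criterion}
For a semisimple Hopf algebra $H$ the following are equivalent:

\smallskip\noindent{\rm(i)} $H$ is nilpotent.

\smallskip\noindent{\rm(ii)} $\gamma_m=1$ for some $m$.

\smallskip\noindent{\rm(iii)} The characteristic polynomial of $A$ is $t^{n-1}(t-1)$.
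\end{theorem}
\begin{proof}
The characteristic polynomial of $A$ is $t-1$ times that of $Q$. As $Q$ is non-negative, Lemma \ref{matrix} shows that $\gamma_m=1$ if and only if $Q^m=0$. So (ii) and (iii) both say that $Q$ is a nilpotent matrix. Since $Q(x,y)>0$ exactly when $y\in xx^*$, and $B$ is finite, this is condition (iii) of Corollary \ref{engel}.
\end{proof}

\section{Probabilistic nilpotency and the rate of convergence}
To make Theorem \ref{trap} quantitative, we show that a step of the chain lands in a given closed subset either surely or with probability at most $1/2$.

\begin{lemma}\label{half}
Let $M$ be closed and $x\in B$. Then
$$P(x,M)=\frac{\dim M}{\dim Mx},$$
and this is the reciprocal of an integer. In particular, if $xx^*\not\subseteq M$ then $P(x,M)\le\frac12$.
\end{lemma}
\begin{proof}
Put $r=\sum_{y\in M}d_yy$ and $v=\sum_{w\in Mx}d_ww$. For $y\in M$ and $u\in Mx$, the coefficient of $u$ in $y\cdot v$ is
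$$\sum_{w\in Mx}d_wN_{yw}^u=\sum_{w\in Mx}d_wN_{y^*u}^w=d_yd_u.$$
So $y\cdot v=d_yv$, and $r\cdot v=(\dim M)v$. The case $x=\gep$ gives $r\cdot r=(\dim M)r$. Thus $v$ and $r\cdot x$ are eigenvectors, with the same eigenvalue, of left multiplication by $r$ on the real span of $Mx$. This operator has a strictly positive matrix, since $Mw=Mx$ for all $w\in Mx$, and $v$ is positive. By the Perron--Frobenius theorem the two vectors are proportional. Comparing degrees,
$$r\cdot x=\frac{d_x\dim M}{\dim Mx}\,v.$$
The coefficient of $x$ on the left is $\sum_{y\in M}d_yN_{yx}^x=d_x^2P(x,M)$. This proves the formula.

For $U\subseteq B$, let $C_U\subseteq H^*$ be the sum of the simple subcoalgebras containing the members of $U$. Its dimension is $\dim U$. Now $C_M$ is a Hopf subalgebra, and $C_{Mx}$ is a subcoalgebra stable under left multiplication by $C_M$. So $C_{Mx}$ is a relative $(H^*,C_M)$-Hopf module. Such modules are free over $C_M$ by the Nichols--Zoeller theorem \cite{NZ}. Hence $\dim M$ divides $\dim Mx$.
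\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{main}
Let $H$ be a semisimple Hopf algebra of dimension $d$ over an algebraically closed field of characteristic $0$, with largest character degree $b$.

\smallskip\noindent{\rm(i)} $H$ is probabilistically nilpotent. More precisely, for $m\ge1$,
$$0\le1-\Prob(\gamma_m=1)\le\|1-\gamma_m\|\le\Big(1-\frac1{b^2}\Big)^m.$$

\noindent{\rm(ii)} The eigenvalue $1$ of $A$ has algebraic multiplicity $1$, and
$$\lim_{m\to\infty}\big(1-\Prob(\gamma_m=1)\big)^{1/m}=\rho(H)\le1-\frac1{b^2}.$$

\noindent{\rm(iii)} If $H$ is nilpotent then $\rho(H)=0$. Otherwise $\rho(H)\ge\frac12$, and for all $m\ge1$,
$$\|1-\gamma_m\|\ge\frac3{2^{m+1}},\qquad1-\Prob(\gamma_m=1)\ge\frac6d\cdot\frac1{2^m}.$$
\end{theorem}
\begin{proof}
We may assume $H\ne k$.

(i) Row $x$ of $Q$ has sum $1-1/d_x^2\le1-1/b^2$. So the row sums of $Q^m$ are at most $(1-1/b^2)^m$. Now use \eqref{prob}.

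(ii) By (i), the spectral radius of $Q$ is at most $1-1/b^2$. So $1$ is a simple eigenvalue of $A$, and $\rho(H)$ is the spectral radius of $Q$. Since $\|1-\gamma_m\|$ is the maximal row sum of $Q^m$, its $m$-th root tends to $\rho(H)$. By \eqref{prob}, $1-\Prob(\gamma_m=1)$ lies between $\frac1d\|1-\gamma_m\|$ and $\|1-\gamma_m\|$.

(iii) The nilpotent case is contained in Theorem \ref{criterion}. Otherwise take $M\subsetneq L$ from Theorem \ref{trap}, and let $x\in L\setminus M$. Since $xx^*\not\subseteq M$, we have $d_x\ge2$, so $q_1(x)\ge\frac34$. Since also $xx^*\subseteq L$, Lemma \ref{half} gives $P(x,L\setminus M)\ge\frac12$. Induction using \eqref{rec} yields
$$q_m(x)\ge\frac34\cdot\frac1{2^{m-1}}=\frac3{2^{m+1}}\qquad(x\in L\setminus M).$$
Both inequalities follow from \eqref{prob}, as $d_x^2\ge4$. Then (ii) gives $\rho(H)\ge\frac12$.
\end{proof}

Under the centrality assumption of \cite{CW}, the dependence on $d$ in (iii) disappears. For groups, bounds of the following form are due to Gustafson \cite{Gu} when $m=1$; see \cite{ERL} for general $m$.

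\begin{theorem}\label{central}
Assume that $x\cdot x^*$ is central in $R(H)$ for all $x\in B$, as is the case when $H$ is quasitriangular. Let $m\ge1$.

\smallskip\noindent{\rm(i)} If $\Prob(\gamma_m=1)>1-3/2^{m+2}$, then $H$ is nilpotent of index at most $m$.

\smallskip\noindent{\rm(ii)} If $\Prob(\gamma_m=1)>1-1/2^m$, then $H$ is nilpotent.
\end{theorem}
\begin{proof}
Let $M_j=\{x\mid q_j(x)=0\}$. These sets increase with $j$, and
$$M_0=\{\gep\},\qquad M_{j+1}=\{x\mid xx^*\subseteq M_j\}.$$
They are closed, by the argument of \cite[Lemma 2.4]{CW}. Indeed, if $M_j$ is closed, $x,y\in M_{j+1}$ and $w\in xy$, then $ww^*\subseteq xyy^*x^*=xx^*yy^*\subseteq M_j$. So $M_{j+1}$ is stable under products. It is then stable under duality, because a subbialgebra of $H^*$ is a Hopf subalgebra.

By Lemma \ref{half}, $P(x,M_j)\le\frac12$ for $x\notin M_{j+1}$. Also $q_1(x)\ge\frac34$ for $x\notin M_1$. So \eqref{rec} gives $q_m(x)\ge3/2^{m+1}$ for $x\notin M_m$, and
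\begin{equation}\label{mass}
1-\Prob(\gamma_m=1)\ge\Big(1-\frac{\dim M_m}d\Big)\frac3{2^{m+1}}.
\end{equation}

(i) If $M_m\ne B$, then $\dim M_m\le d/2$ by \cite{NZ}, and \eqref{mass} contradicts the hypothesis. So $M_m=B$. Then $B^{(i)}\subseteq M_{m-i}$ for $i\le m$, and $B^{(m)}=\{\gep\}$.

(ii) If $H$ is not nilpotent, there is some $x\notin M_{m+1}$. The set $M_mx$ is disjoint from $M_m$, and $\dim M_mx\ge2\dim M_m$ by Lemma \ref{half}. Hence $\dim M_m\le d/3$, and again \eqref{mass} contradicts the hypothesis.
\end{proof}

For $m=1$ the proof uses only that $M_0$ and $M_1$ are closed. As $M_1$ is the group of linear characters, this case holds for every $H$.

\medskip
The matrix \eqref{P} makes sense for any fusion category $\cC$ over $k$, with $B$ the set of classes of simple objects and $d_x$ the Frobenius--Perron dimension. Let $\rho(\cC)$ be the spectral radius of $Q$, and $b=\max_xd_x$.

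\begin{theorem}\label{fusion}
If $\cC$ is nilpotent then $\rho(\cC)=0$. Otherwise $\frac12\le\rho(\cC)\le1-1/b^2$.
\end{theorem}
\begin{proof}
The first claim follows from Corollary \ref{engel}, and the upper bound from the row sums of $Q$. For the lower bound it suffices to prove the last assertion of Lemma \ref{half} for $\cC$. Indeed, Theorem \ref{trap} then provides a principal submatrix of $Q$ with all row sums at least $\frac12$.

Let $\cD\subseteq\cC$ be the fusion subcategory corresponding to $M$, let $X$ represent $x$, and let $f$ denote the Frobenius--Perron dimension in $\cC$. The largest subobject $C$ of $X\otimes X^*$ lying in $\cD$ is a subalgebra containing the unit object once, and $P(x,M)=f(C)/d_x^2$. This algebra is the internal endomorphism algebra of $X$ in the $\cD$-module category $\cC$, so the category $\cD_C$ of right modules is semisimple. An algebra in a fusion category is separable if and only if its modules, or equivalently its bimodules, form a semisimple category \cite[Prop.~2.7]{DMNO}. Hence $C$ is separable, $\cC_C$ is an indecomposable semisimple $\cC$-module category, and the bimodule category ${}_C\cC_C$ is a fusion category.

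By the Perron--Frobenius theorem, the multiples of $f$ are the only additive real functions $f'$ on $\cC_C$ with $f'(Z\otimes U)=f(Z)f'(U)$ for all $Z\in\cC$ and $U\in\cC_C$. For each bimodule $Y$, the map $U\mapsto f(U\otimes_CY)$ is such a function. So it equals $\delta(Y)f$, and taking $U=C$ gives $\delta(Y)=f(Y)/f(C)$. Thus $\delta$ is positive on non-zero bimodules and multiplicative for $\otimes_C$. It is therefore the Frobenius--Perron dimension of ${}_C\cC_C$, and $\delta(Y)\ge1$ for $Y\ne0$. If $xx^*\not\subseteq M$, take $Y=(X\otimes X^*)/C$ to get $d_x^2\ge2f(C)$.
\end{proof}

\begin{rema}
The Fibonacci category, where $x\cdot x=\gep+x$, attains the upper bound. The lower bound, unlike Corollary \ref{engel}, fails for abstract fusion rings. For a finite group $G$, consider the ring with basis $G\cup\{x\}$ in which $g\cdot x=x\cdot g=x$ and $x\cdot x=x+\sum_{g\in G}g$. Here $Q$ has spectral radius $1/d_x<|G|^{-1/2}$.
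\end{rema}

\section{Sharpness and the index of nilpotency}
We begin with the upper bound.

\begin{example}
Let $H=kSL_2(2^a)$ with $a\ge2$. The non-trivial irreducible characters have degrees $2^a-1$, $2^a$ and $b=2^a+1$. So every row sum of $Q$ is at least $1-1/(b-2)^2$, and
$$\frac1{b^2}\le1-\rho(H)\le\frac1{(b-2)^2}.$$
Hence $1/b^2$ cannot be replaced in Theorem \ref{main} by $c/b^2$ for any $c>1$, even for large $b$.
\end{example}

The remaining examples come from one family. Let $G$ be a finite group and $\sigma$ an automorphism with $\sigma^2=\mathrm{id}$. Let
$$H(G,\sigma)=(kG)^*\#\,k\langle\tau\rangle$$
be the smash product, with the tensor product coalgebra, where $\tau$ is a grouplike of order $2$ acting through $\sigma$. This is a semisimple Hopf algebra of dimension $2|G|$. Its modules are the $G$-graded spaces $V$ with an involution taking $V_g$ to $V_{\sigma(g)}$, and degrees multiply in tensor products.

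Say that a simple module, or its character, lies over $g$ if $V_g\ne0$. Over $g$ there are two linear characters if $\sigma(g)=g$. Otherwise there is a single character, of degree $2$, and it lies also over $\sigma(g)$. Put $u_g=g\,\sigma(g)^{-1}$.

\begin{lemma}\label{family}
Let $H=H(G,\sigma)$, let $m\ge1$, and let $x$ lie over $g$. Then $q_m(x)=0$ if $u_g^{2^{m-1}}=1$, and $q_m(x)=3/2^{m+1}$ otherwise. Consequently
$$1-\Prob(\gamma_m=1)=\frac3{2^{m+1}}\cdot\frac{|\{g\in G\mid u_g^{2^{m-1}}\ne1\}|}{|G|}.$$
\end{lemma}
\begin{proof}
Write $u=u_g$. The first claim is clear if $m=1$ or $u=1$, so assume neither. The four-dimensional module with character $x\cdot x^*$ has a homogeneous basis of degrees $1,1,u,u^{-1}$, and $\sigma(u)=u^{-1}$. If $u^2=1$, all its constituents are linear, so $q_m(x)=0$. Otherwise they are two linear characters and the character $y$ over $u$, so $q_m(x)=\frac12q_{m-1}(y)$. Since $u\,\sigma(u)^{-1}=u^2$, the claim follows by induction.

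The characters over a $\sigma$-orbit $O$ have total Plancherel weight $|O|/|G|$. So the formula follows from \eqref{prob}.
\end{proof}

\begin{example}
(I) Let $G$ be cyclic of order $3$ and $\sigma$ the inversion, so that $H\cong kS_3$. For all $m\ge1$,
$$\|1-\gamma_m\|=\frac3{2^{m+1}},\qquad1-\Prob(\gamma_m=1)=\frac1{2^m},\qquad\rho(H)=\frac12.$$
So all three lower bounds in Theorem \ref{main}(iii) are attained, and Theorem \ref{central}(ii) is sharp.

\medskip\noindent(II) Let $G$ be cyclic of order $2^{m+1}$ and $\sigma$ the inversion. Then $H$ is the group algebra of a dihedral group of class $m+1$, and $1-\Prob(\gamma_m=1)=3/2^{m+2}$. So Theorem \ref{central}(i) is sharp.

\medskip\noindent(III) Let $G$ be the alternating group of degree $r\ge3$, and $\sigma$ conjugation by a transposition $t$. Then $u_g=(gtg^{-1})t$, and $gtg^{-1}$ is uniformly distributed among the $\binom r2$ transpositions. For $2(r-2)$ of them $u_g$ has order $3$, and for the others $u_g^2=1$. Hence
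$$1-\Prob(\gamma_m=1)=\frac{6(r-2)}{r(r-1)}\cdot\frac1{2^m}\qquad(m\ge2).$$
These Hopf algebras are not nilpotent, yet for fixed $m\ge2$ the probability tends to $1$ as $r\to\infty$. So the last bound of Theorem \ref{main}(iii) must depend on $d$; we do not determine its best order of magnitude for large $d$. In particular, for $m\ge2$ no threshold below $1$ makes Theorem \ref{central} true for all $H$.
\end{example}

Finally we turn to the index of nilpotency. If it is at most $m$ then $\gamma_m=1$, because $X_i\in B^{(i)}$ for all $i$. The converse holds for $m=1$ and $m=2$, since $\gamma_m=1$ then says that $B^{(m-1)}$ consists of linear characters. For $m=3$ nothing of the converse survives. A related phenomenon for groups was found by Noce, Tracey and Traustason \cite{NTT}, who constructed a left $3$-Engel element whose normal closure is not nilpotent. The proof below does not use their construction.

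\begin{theorem}\label{index}
For every $c\ge1$ there is a semisimple Hopf algebra with $\gamma_3=1$ which is nilpotent of index greater than $c$.
\end{theorem}
\begin{proof}
Let $r=3^c$ and $\mathcal O=\mathbb F_2[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2)$, with maximal ideal $\mathfrak m$. Every element of $\mathfrak m$ has square $0$, while $\mathfrak m^r\ne0$. Let $G$ be the group of matrices in $GL_3(\mathcal O)$ congruent to $1$ modulo $\mathfrak m$. Let $e$ be the matrix unit in position $(1,2)$, and let $\sigma$ be conjugation by the involution $h=1+e$. We take $H=H(G,\sigma)$.

First we show that $\gamma_3=1$. Let $g\in G$ and $f=geg^{-1}$, so that $u_g=(1+f)(1+e)$. The $(2,1)$ entries $\alpha$ of $g$ and $\beta$ of $g^{-1}$ lie in $\mathfrak m$. We have $ege=\alpha e$ and $eg^{-1}e=\beta e$, hence
$$efef=\alpha^2\beta\,eg^{-1}=0,\qquad fefe=\alpha\beta^2\,ge=0.$$
As $e^2=f^2=0$, every product of four factors from $\{e,f\}$ vanishes. In characteristic $2$ this gives $u_g^4=1+(e+f+fe)^4=1$. By Lemma \ref{family}, $\gamma_3=1$. So $H$ is nilpotent by Theorem \ref{criterion}.

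To bound the index from below, define
$$G_0=G,\qquad G_{i+1}=\langle u_g\mid g\in G_i\rangle.$$
These subgroups are $\sigma$-stable, and $G_{i+1}$ is normal in $G_i$ because $gu_{g'}g^{-1}=u_{gg'}u_g^{-1}$. The elements of $G$ over which some member of a given closed subset lies form a subgroup. Also, if $x$ lies over $g$, then some member of $xx^*$ lies over $u_g$. By induction, over each element of $G_i$ lies a member of $B^{(i)}$. So it suffices to prove that $G_c\ne1$.

For $j\ne l$ let $\xi_{jl}(a)$ be the elementary matrix with entry $a$ in position $(j,l)$, and for an ideal $I$ let $\xi_{jl}(I)=\{\xi_{jl}(a)\mid a\in I\}$. For distinct $j,l,p$ we have
$$[\xi_{jl}(a),\xi_{lp}(a')]=\xi_{jp}(aa'),$$
where $[g,g']=gg'g^{-1}g'^{-1}$. Suppose that $G_i$ contains all six groups $\xi_{jl}(I)$. Since $u_g=[g,h]$ and $h=\xi_{12}(1)$, taking $g$ in $\xi_{23}(I)$ and in $\xi_{31}(I)$ shows that $G_{i+1}$ contains $\xi_{13}(I)$ and $\xi_{32}(I)$. Hence it contains $\xi_{12}(I^2)$. Being normal in $G_i$, it contains the commutators of $\xi_{13}(I)$ and $\xi_{32}(I)$ with $\xi_{21}(I)$, which generate $\xi_{23}(I^2)$ and $\xi_{31}(I^2)$. Commutators of $\xi_{23}(I^2)$ with $\xi_{31}(I)$ then give $\xi_{21}(I^3)$. So $G_{i+1}$ contains all six groups $\xi_{jl}(I^3)$.

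Starting from $I=\mathfrak m$, we conclude that $G_c\supseteq\xi_{12}(\mathfrak m^{3^c})\ne1$.
\end{proof}

\end{document}
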